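# SELF-REPELLING LÉVY TREES IN DIMENSION THREE.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We embed a Lévy tree in $\mathbb R^3$ by Brownian motion and penalise it by its self-intersection local time. This is the Edwards model of a branched polymer. We prove that it has the critical exponents $\theta=3/2$ and $\nu=1/2$ predicted by Parisi and Sourlas, for every compact Lévy tree and every strength of the repulsion. More precisely, we find the exact asymptotics of the partition function, and we show that the mass of a large tree, projected on a line, converges to the occupation measure of a Brownian bridge. We also compute the limiting probability that two large trees avoid each other in space, and we show that the repulsion cuts off the tail of the Lévy measure.

## 1 Introduction

Lévy trees go back to Le Gall and Le Jan [13]. They describe the genealogy of continuous-state branching processes and arise as scaling limits of Galton-Watson trees. A Lévy tree is specified by a *branching mechanism*
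$$\psi(u)=\alpha u+\beta u^2+\int_{(0,\infty)}(e^{-ur}-1+ur)\,\Pi(dr),\tag{1}$$
where $\alpha,\beta\ge0$ and $\int(r\wedge r^2)\Pi(dr)<\infty$. Our only assumption is $\int^\infty du/\psi(u)<\infty$, which says that the tree is compact. Duquesne and Winkel [8] obtain the tree, its mass measure $\mathbf m$ and its excursion measure $\Theta$ from a growing family of Galton-Watson trees. They also treat supercritical mechanisms. We need not do so, because the compact trees of a supercritical mechanism are those of a subcritical one.

Given the tree, run a Brownian motion in $\mathbb R^3$ along its branches, starting from $0$ at the root. Let $L$ be the image of $\mathbf m$, let $\sigma$ be its total mass, and let $\mathbf N$ be the distribution of $L$ under $\Theta$. For the Brownian tree with $\sigma=1$, this is Aldous's integrated super-Brownian excursion [1]. Its analogue in high dimensions is the scaling limit of self-avoiding lattice trees [5]. Below dimension eight, self-avoidance is expected to change the geometry, and the free embedding is no longer the right model.

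The purpose of this paper is to describe Lévy trees with excluded volume in dimension three. There $L$ has a square integrable density, and we set $I=\int L(x)^2dx$. Following Edwards's definition [9] for linear chains, we fix $\lambda>0$ and put
$$Z_n=\mathbf N\big[e^{-\lambda I};\,\sigma>n\big],\qquad \mathbf P_n=Z_n^{-1}\,e^{-\lambda I}\,\mathbf 1_{\{\sigma>n\}}\cdot\mathbf N .\tag{2}$$
A lattice counterpart appears in [2]. Parisi and Sourlas [15] predicted that the weight of rooted branched polymers of size $n$ behaves like $n^{1-\theta}e^{-\mu n}$, and their linear size like $n^\nu$, with $\theta=3/2$ and $\nu=1/2$ in dimension three.

Theorem 5.3 proves this for all $\psi$ and $\lambda$. It asserts that there are $\mu,\chi\in(0,\infty)$ such that
$$Z_n\sim\frac{\lambda}{\pi\mu\chi}\,\frac{e^{-\mu n}}{\sqrt{2\pi n}},$$
and that under $\mathbf P_n$ the projection of $L/n$ on a line, in units of length $\chi\sqrt n$, converges to the occupation measure of a standard Brownian bridge. No regular variation of $\psi$ is needed. By contrast, a free $\gamma$-stable tree has linear size $n^{(\gamma-1)/2\gamma}$. So an arbitrarily weak repulsion gives all Lévy trees the same exponents.

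Three further results follow.

- Theorem 5.4 treats stable trees of fixed mass.
- Theorem 5.5 shows that two large trees rooted at distance $r\chi\sqrt n$ avoid each other with limiting probability $\mathbb P(|\mathcal N|\le2r)$, where $\mathcal N$ is standard normal.
- Theorem 5.6 shows that the branching points of a large tree are governed by a new Lévy measure, which has all exponential moments at infinity.

The closest earlier work is that of Brydges and Imbrie [3, 4]. They relate a class of polymers in dimension $d+2$ to repulsive gases in dimension $d$. For hard spheres in $\mathbb R^3$ the gas consists of hard rods and is explicitly solvable, which gives the two exponents and the two-point function predicted by Miller [14]. Kenyon and Winkler [12] show that the projection of the hard-sphere polymer is distributed as the heights in a uniform labelled tree with uniform edge lengths. For that model, a Brownian limit of the projection follows from their theorem. The reduction in [3, 4] also covers soft potentials, but the singularity of the resulting gas is not determined there. To our knowledge, the three-dimensional exponents had been established only where the gas can be solved.

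We use the tree formula of [3] to relate (2) to a non-self-adjoint Schrödinger operator whose potential is the primitive of $\psi$. This operator is not explicitly solvable. Fisher [10] argued that in one-dimensional problems of this kind the singularity should come from the meeting of exactly two eigenvalues; see [17] for the case $\psi(u)=u^2$, which is the imaginary cubic oscillator. The core of the paper is a proof of this picture for all $\psi$. It rests on the positivity of the tree model and on a maximum principle for the Lévy generator associated with $\psi$.

Section 2 collects facts on the occupation measure and on the operator. Section 3 links the two. Section 4 studies the critical point, and Section 5 contains the limit theorems.

## 2 Preliminaries.

Throughout the paper, $c=\lambda/\pi$.

### 2.1 The occupation measure.

We write $\mathbf N_x$ when the root is at $x$, and we identify $x\in\mathbb R$ with $(x,0,0)$. For bounded continuous $f\ge0$, the function $v(x)=\mathbf N_x[1-e^{-\langle L,f\rangle}]$ is a bounded solution of
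$$\tfrac12\Delta v=\psi(v)-f.\tag{3}$$
This is classical (see [6], Chapter 4). It also follows by splitting at its first node the Galton-Watson tree spanned by a Poisson sample of $\mathbf m$ ([8], Section 5).

In particular $\mathbf N[1-e^{-s\sigma}]=\psi^{-1}(s)$. So $\mathbf N$ is infinite, but finite on each set $\{\sigma>\varepsilon\}$. If $q=\psi^{-1}(s)$, the measure $e^{-s\sigma}\mathbf N$ satisfies (3) with the mechanism $\psi(q+\cdot)-s$. Note also that $\psi'(\infty)=\infty$. Hats denote Fourier transforms.

**Lemma 2.1** *Let $s>0$, $q=\psi^{-1}(s)$ and $a=\psi'(q)$. Then*
$$\mathbf N\big[e^{-s\sigma}|\hat L(p)|^2\big]=\frac{\psi''(q)}{a\,(a+|p|^2/2)^2}.\tag{4}$$
*Almost everywhere, $I$ is finite and the projection of $L$ on the first axis has a continuous density $\ell$. Moreover, for an absolute constant $C$,*
$$\mathbf N[e^{-s\sigma}\sigma]\le a^{-1},\qquad \mathbf N[e^{-s\sigma}\ell(x)]\le(2a)^{-1/2},\qquad \mathbf N[e^{-s\sigma}I]\le C\psi''(q)a^{-3/2}.\tag{5}$$

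**Proof:** Let $G_a=(a-\frac12\Delta)^{-1}$. Expand (3) around the constant function $s$. The first two moments of $\langle L,f\rangle$ under $e^{-s\sigma}\mathbf N_x$ are $G_af(x)$ and $\psi''(q)G_a((G_af)^2)(x)$. Cosines and sines give (4). Plancherel's formula gives the bound on $I$, and Minkowski's inequality shows that $\hat\ell$ is integrable. The other bounds follow from the first moment and Fatou's lemma. ∎

### 2.2 A Schrödinger operator.

Let $\Psi(u)=\int_0^u\psi$ for $\operatorname{Re}u\ge0$. On this half-plane $|e^{-x}-1+x|\le C(|x|\wedge|x|^2)$, with a matching lower bound for real $x$. Also $\operatorname{Re}\psi'(q+iy)\ge\psi'(q)$. Hence, for $\operatorname{Re}\zeta\geq 0$,
$$|\Psi(q\zeta)|\le C(|\zeta|^2+|\zeta|^3)\Psi(q),\qquad \operatorname{Re}\Psi(q+iy)\le\Psi(q)-\tfrac12\psi'(q)y^2.\tag{6}$$
Fix $q\ge 0$ with $\psi'(q)>0$ and $\psi''(q)<\infty$. From now on $u$ also denotes multiplication by $q+iy$ in $L^2(\mathbb R,dy)$. For $z\in\mathbb C$, set
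$$H_z=c\,\partial_y^2+c^{-1}\big(\Psi(u)-zu\big).$$

We use the following standard consequences of (6); see [11].

- The closure of $H_z$ on $C_c^\infty$ generates a semigroup given by the Feynman-Kac formula.
- Comparison with the harmonic oscillator bounds the kernel of $e^{tH_z}$ by $Ce^{-\varepsilon(y^2+y'^2)}$, locally uniformly in $t>0$ and $z$.
- The real part of the form of $-H_z$ controls $\|f'\|^2+\|yf\|^2$, up to $C\|f\|^2$. So the resolvent is compact, $u$ is relatively bounded with bound $0$, and $(H_z)$ is an analytic family with a fixed domain.

The operator $H_z$ is symmetric for the *bilinear* form $(f,g)=\int fg\,dy$. Its eigenfunctions and their derivatives have Gaussian decay. By the constancy of Wronskians, each eigenspace is one-dimensional. Multiplicity always means algebraic multiplicity.

**Lemma 2.2** *Let $\Lambda_0$ be an eigenvalue of $H_{z_0}$ with multiplicity $p$. Near $(z_0,\Lambda_0)$ the eigenvalues are the zeros of an analytic function $D(z,\Lambda)$, which is a monic polynomial of degree $p$ in $\Lambda$. The operator $Q=D\cdot(\Lambda-H_z)^{-1}$ is analytic there, as a map into the domain. On $\{D=0\}$ we have $Q=\varphi\otimes\varphi$ for an eigenfunction $\varphi\ne0$, and*
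$$\partial_\Lambda D=(\varphi,\varphi),\qquad \partial_zD=-(\varphi,(\partial_zH_z)\varphi)=c^{-1}(\varphi,u\varphi).\tag{7}$$
*The same holds with a further parameter entering through a bounded analytic potential.*

**Proof:** Let $D$ be the characteristic polynomial of $H_z$ on the range of the Riesz projection. Cramer's rule shows that $Q$ is analytic. On $\{D=0\}$ it reduces to the adjugate of a matrix with one-dimensional kernel, so it has rank one and its range is the eigenspace. Being symmetric, it equals $\varphi\otimes\varphi$. To get (7), differentiate $(\Lambda-H_z)Q=D$ and pair with $\varphi$. ∎

**Lemma 2.3** *There is an absolute constant $\eta_0>0$ with the following property. Let $\psi$ be any mechanism of the form (1), let $\omega=\sqrt{2\psi'(q)}$, let $z$ be real, and assume*
$$\eta:=\psi''(q)\,c^{1/2}\omega^{-5/2}+|z-\psi(q)|\,c^{-1/2}\omega^{-3/2}<\eta_0.\tag{8}$$
*Then $H_z$ has a simple real eigenvalue $\Lambda$ such that $e^{t(H_z-\Lambda)}\to\varphi\otimes\varphi/(\varphi,\varphi)$ in norm as $t\to\infty$. Moreover $(\varphi,e^{-\omega'y^2/4c})\ne0$ for all $\omega'\ge\omega$.*

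We call $\Lambda$ the *leading* eigenvalue.

**Proof:** Put $y=\sqrt{c/\omega}\,x$. Up to an additive constant, $H_z/\omega=\partial_x^2-x^2/4+W$, where $\operatorname{Re}W\le0$ and $|W|\le\eta(1+|x|^3)$. By the Feynman-Kac formula, the semigroup at time one is within $C\eta$ of that of the harmonic oscillator, both on $L^2$ and from $L^2$ to $L^\infty$. For small $\eta$ it therefore has a simple dominant eigenvalue, with an eigenfunction uniformly within $C'\eta$ of $e^{-x^2/4}$.

The average of $e^{-x^2/4}$ against any narrower centred Gaussian is at least $2^{-1/2}$, which gives the last claim. Finally, the reflection $y\mapsto-y$ shows that the spectrum is invariant under conjugation, so $\Lambda$ is real. ∎

**Lemma 2.4** *For every real $z$, the operator $H_z$ has an eigenvalue.*

**Proof:** Suppose not. Then $e^{tH_z}$ is of trace class and has no non-zero eigenvalue. By Lidskii's theorem its trace vanishes, that is,
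$$\mathbb E\int_{\mathbb R}\exp\Big(c^{-1}\!\int_0^tV(q+iy+ib_s)\,ds\Big)dy=0,\qquad V(u)=\Psi(u)-zu,$$
where $b$ is a Brownian bridge of duration $t$ and variance parameter $2c$. By Cauchy's theorem this holds for every $q>0$. Translating $y$, we may assume that $b$ has zero time average.

By (6) and Montel's theorem, $\Psi(q\,\cdot)/\Psi(q)$ converges to some $\Psi_\infty$ along a sequence $q\to\infty$. Since $q^2\psi'(q)\ge2\Psi(q)$, these functions have real part at most $1-x^2$ at $1+ix$. Take $y=qx$ and $t=c\tau/\Psi(q)$. Dominated convergence gives $\int e^{\tau\Psi_\infty(1+ix)}dx=0$ for all $\tau>0$. Integrating against $e^{-2\tau}d\tau$, we get
$$\int_{\mathbb R}\frac{dx}{2-\Psi_\infty(1+ix)}=0.$$
This is impossible, since the integrand has positive real part. ∎

We now fix $q>0$ so large that (8) holds at $z=\psi(q)$. Let $J$ be the open interval of those $z>\psi(q)$ that satisfy (8).

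## 3 Dimensional reduction.

### 3.1 Statement.

Let $H_z\varphi=\Lambda\varphi$. For $x_1\le\dots\le x_m$ and $k\in[0,\infty)^m$, set
$$\Phi(k,x)=\big(\varphi,\ e^{-k_1u}e^{(x_2-x_1)(H_z-\Lambda)}e^{-k_2u}\cdots e^{(x_m-x_{m-1})(H_z-\Lambda)}e^{-k_mu}\varphi\big).$$
Extend $\Phi$ symmetrically in the pairs $(k_j,x_j)$. Under $\mathbf E_{k,x}$, let $L$ be the sum of the atoms of a Poisson measure with intensity $\sum_jk_j\mathbf N_{x_j}$. This is the occupation measure of Lévy forests with initial masses $k_j$, rooted at collinear points.

**Theorem 3.1** *Let $z\in J$ and let $\Lambda$ be the leading eigenvalue. Then*
$$\partial_{k_j}\Phi=-\mathbf N_{x_j}\Big[1-\exp\Big(-z\sigma-\lambda I-c\sum_ik_i\ell(x_i)\Big)\Big]\,\Phi,\tag{9}$$
$$\Phi(k,x)=(\varphi,\varphi)\ \mathbf E_{k,x}\big[e^{-z\sigma-\lambda I}\big].\tag{10}$$

Replace $\mathbf N$ by $e^{-\psi(q)\sigma}\mathbf N$, $\psi$ by $\psi(q+\cdot)-\psi(q)$, $z$ by $z-\psi(q)$ and $u$ by $iy$. This adds a constant to $H_z$, multiplies both sides of (10) by $e^{q\sum k_j}$, and subtracts $q$ from the $\mathbf N$-integral in (9). So in this section we may assume $q=0$, $z>0$, $\alpha>0$ and $\psi''(0)<\infty$. We write $A=z\sigma+\lambda I+c\sum_ik_i\ell(x_i)$.

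### 3.2 Trees with finitely many nodes.

The next lemma is a special case of the tree formula of [3].

**Lemma 3.2** *For each pair $il$ in $\{1,\dots,v\}$, let $f_{il}$ be the Laplace transform of a finite signed measure on $(0,\infty)$. Let $T$ range over the trees and $\mathcal C$ over the connected graphs on $\{1,\dots,v\}$. Then, with $w_1=0$,*
$$\sum_T\int_{(\mathbb R^2)^{v-1}}\prod_{il\in T}\frac{f_{il}'(|w_i-w_l|^2)}\pi\prod_{il\notin T}\big(1+f_{il}(|w_i-w_l|^2)\big)\,dw=(-1)^{v-1}\sum_{\mathcal C}\prod_{il\in\mathcal C}f_{il}(0).$$

**Proof:** Expanding the second product gives a sum over pairs $T\subset\mathcal C$. Suppose $f_{il}(\tau)=e^{-b_{il}\tau}$. By the matrix-tree theorem, the Gaussian integral attached to $\mathcal C$ equals $\pi^{v-1}/\sum_{T\subset\mathcal C}\prod_Tb_{il}$. So each $\mathcal C$ contributes $(-1)^{v-1}$. Now integrate in the $b_{il}$. ∎

In this subsection we assume that $\beta=0$ and that $\Pi$ has compact support in $(0,\infty)$, with total mass $\bar\pi$. Then $\psi(u)=\delta u-\int(1-e^{-ur})\Pi(dr)$, where $\delta=\alpha+\int r\,\Pi(dr)$. Let $G$ be the kernel of $G_\delta$.

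Define $\mathbf N_x$ as follows. A first node $(X,r)\in\mathbb R^3\times(0,\infty)$ is chosen according to the finite measure $G(X-x)\,dX\,\Pi(dr)$. Each node $(X,r)$ has a Poisson set of children with intensity $rG(X'-X)\,dX'\,\Pi(dr')$. This Galton-Watson tree is subcritical, and we put $L=\sum_ir_iG(\cdot-X_i)$.

Splitting at the first node shows that $v=G_\delta f+\mathbf N_\cdot[1-e^{-\langle L,f\rangle}]$ solves (3). So (4) and (5) still hold. Under $\mathbf E_{k,x}$ we now add to the Poisson sum the deterministic term $L_0=\sum_jk_jG(\cdot-x_j)$.

**Lemma 3.3** *In this setting, assume (8). Then (10) holds, and (9) holds with the additional term $z/\delta+c\sum_ik_ig(x_j-x_i)$ added to the $\mathbf N$-integral, where $g(\xi)=(2\delta)^{-1/2}e^{-\sqrt{2\delta}|\xi|}$.*

**Proof:** Write $X=(\xi,w)\in\mathbb R\times\mathbb R^2$ and set $g_\tau(\xi)=\int_0^\infty(2\pi t)^{-1/2}e^{-\delta t-(\xi^2+\tau)/2t}dt$. Then
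$$g_0=g,\qquad g_\tau(\xi)=2\pi\,(G*G)(X),\qquad-\partial_\tau g_\tau(\xi)=\pi G(X)\qquad\text{at }\tau=|w|^2.\tag{11}$$

*Step 1: restriction to a slab.* Let $R>\max|x_j|$ and $B=[-R,R]\times\mathbb R^2$. Erase the nodes outside $B$ together with their descendants. Let $\mathbf N^R$ be the resulting measure on non-empty trees. Let $A_R$ be $A$ with $\sigma$ replaced by $L(B)$. Put
$$a=(\bar\pi+z)\mathbf 1_{[-R,R]}+c\sum_jk_j\delta_{x_j},\qquad h=g*a.$$
If $v$ denotes the number of nodes, then for $|\zeta|\le1$,
$$\mathbf N^R_{x_j}[\zeta^ve^{-A_R}]=\sum_{v\ge1}\frac{\zeta^v}{(v-1)!}\sum_T\int r_1G(X_1-x_j)\prod_{il\in T}r_ir_lG(X_i-X_l)\;e^{-\lambda I}\prod_ie^{-r_ih(\xi_i)}\mathbf 1_B(X_i)\,dX_i\frac{\Pi(dr_i)}{r_i}.$$
Take $f_{il}(\tau)=\exp(-cr_ir_lg_\tau(\xi_i-\xi_l))-1$. By (11),
$$e^{-\lambda I}=\prod_ie^{-cr_i^2g(0)/2}\prod_{i<l}(1+f_{il}),\qquad f_{il}'/\pi=c\,r_ir_lG(X_i-X_l)(1+f_{il}).$$
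Set $\varpi(d\xi\,dr)=\mathbf 1_{\{|\xi|\le R\}}e^{-rh(\xi)-cr^2g(0)/2}d\xi\,\Pi(dr)/r$. Lemma 3.2 turns the series into
$$\sum_{v\ge1}\frac{\zeta^v(-1/c)^{v-1}}{(v-1)!}\int r_1g(\xi_1-x_j)\sum_{\mathcal C}\prod_{il\in\mathcal C}f_{il}(0)\ d\varpi^{\otimes v}.$$
By Mayer's expansion, this is the power series of $\partial_{k_j}\log\Xi$, where
$$\Xi(k)=\sum_{v\ge0}\frac{(-\zeta/c)^v}{v!}\int\prod_{i<l}(1+f_{il}(0))\,d\varpi^{\otimes v}.$$
As $\Xi$ is entire in $\zeta$, we obtain at $\zeta=1$
$$\partial_{k_j}\Xi=\mathbf N^R_{x_j}[e^{-A_R}]\,\Xi.\tag{12}$$

Next, regard the dependence of $\varpi$ on $k$ as an interaction with an extra vertex $0$, with $f_{0i}(\tau)=\exp(-cr_i\sum_jk_jg_\tau(\xi_i-x_j))-1$. Then $\Xi(k)/\Xi(0)$ is the series of the connected graphs that contain $0$. Apply Lemma 3.2 with $w_0=0$. An edge $0i$ of the tree now carries the weight $r_iL_0(X_i)$, so the sum over trees is the expansion of the Poisson forest. At $\zeta=1$ this gives
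$$\Xi(k)=\Xi(0)\,e^{(\bar\pi+z)L_0(B)+\lambda\|L_0\|_2^2}\ \mathbf E^R_{k,x}\big[e^{-zL(B)-\lambda I}\big].\tag{13}$$

*Step 2: the operator.* Let $Y$ be the stationary Ornstein-Uhlenbeck process with covariance $cg$. At $\zeta=1$,
$$\Xi(k)=\mathbb E\exp\Big(-c^{-1}\int_{-R}^Rd\xi\int e^{-r(h(\xi)+iY_\xi)}\frac{\Pi(dr)}r\Big).$$
The Cameron-Martin formula, continued analytically to the imaginary shift, yields $\Xi(k)=e^{\langle a,h\rangle/2c}\,\mathcal Z_R(k)$, where
$$\mathcal Z_R(k)=\mathbb E\exp\Big(-\frac ic\langle a,Y\rangle-\frac1c\int_{-R}^Rd\xi\int e^{-irY_\xi}\frac{\Pi(dr)}r\Big).$$
The process $Y$ is the ground state transform of $c\,\partial_y^2-\delta y^2/2c$, whose ground state is $\Omega=e^{-\sqrt{2\delta}\,y^2/4c}$. Also $\Psi(u)=\delta u^2/2-\bar\pi u+\int(1-e^{-ur})\Pi(dr)/r$. Hence, up to a factor that does not depend on $k$,
$$\mathcal Z_R(k)=\big(\Omega,\ e^{(R+x_1)H_z}e^{-k_1u}e^{(x_2-x_1)H_z}\cdots e^{-k_mu}e^{(R-x_m)H_z}\Omega\big).$$

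The quantity $\langle a,h\rangle/2c$ has $k_j$-derivative $h(x_j)$, and its increment between $0$ and $k$ is the exponent in (13). The total mass of $\mathbf N^R_{x_j}$ is $\bar\pi\,g*\mathbf 1_{[-R,R]}(x_j)$. Thus (12) and (13) become
$$\partial_{k_j}\mathcal Z_R=-\Big(\mathbf N^R_{x_j}[1-e^{-A_R}]+z\,g*\mathbf 1_{[-R,R]}(x_j)+c\sum_ik_ig(x_j-x_i)\Big)\mathcal Z_R$$
and $\mathcal Z_R(k)=\mathcal Z_R(0)\,\mathbf E^R_{k,x}[e^{-zL(B)-\lambda I}]$.

Let $R\to\infty$. The tree terms converge by bounded convergence. By Lemma 2.3, $e^{-2R\Lambda}$ times the operator expression for $\mathcal Z_R$ converges, with its $k$-derivatives, to a non-zero multiple of $\Phi$. ∎

### 3.3 Proof of Theorem 3.1.

Let $\psi_n$ have the same $\alpha$ as $\psi$, no Gaussian part, and Lévy measure $\Pi|_{[1/n,n]}+2\beta n^2\delta_{1/n}$. Then $\psi_n\to\psi$ locally uniformly on $\{\operatorname{Re}u\ge0\}$, $\psi_n''(0)\le\psi''(0)$, and $\delta_n\to\infty$. Lemma 3.3 applies to each $\psi_n$, and its additional term tends to $0$.

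The Feynman-Kac kernels converge under a common Gaussian bound. Hence the leading eigenvalues and eigenfunctions converge, and so do $\Phi$ and its $k$-derivatives. It remains to treat the tree side.

The maximum principle applied to (3) gives
$$\|v_n-v\|_\infty\le\alpha^{-1}\sup_{[0,\|f\|_\infty/\alpha]}|\psi_n-\psi|.$$
Replace $f$ by $f+s$ and differentiate these concave functions of $s>0$. We get $\mathbf N^{(n)}[\sigma e^{-\langle L,f+s\rangle}]\to\mathbf N[\sigma e^{-\langle L,f+s\rangle}]$. Moreover $\mathbf N^{(n)}[\sigma]=1/\alpha-1/\delta_n\to\mathbf N[\sigma]$. So $\sigma\mathbf N^{(n)}\to\sigma\mathbf N$ weakly.

By (4) with $s=0$, on each set $\{\sigma>\varepsilon\}$ the variables $I$ and $\ell(x_i)$ are approximated in $L^1(\mathbf N^{(n)})$, uniformly in $n$, by truncating their Fourier integrals. The truncated integrals are continuous functions of $L$. For the small trees, (5) gives
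$$\limsup_n\mathbf N^{(n)}_{x_j}[A;\,\sigma\le1/s]\le e\,\limsup_n\mathbf N^{(n)}_{x_j}[Ae^{-s\sigma}]\xrightarrow[s\to\infty]{}0.$$
Therefore $\mathbf N^{(n)}_{x_j}[1-e^{-A}]\to\mathbf N_{x_j}[1-e^{-A}]$, which proves (9).

The forests converge in law, since their Laplace functionals are $\exp(-\sum k_jv_n(x_j))$. They satisfy $\mathbf E|\hat L(p)|^2\le C(1+|p|^2)^{-2}$ uniformly in $n$. The same truncation proves (10). ∎

## 4 The critical point.

### 4.1 Analytic continuation.

Let $z_c\in[-\infty,0]$ be the abscissa of convergence of $\mathbf N[e^{-z\sigma-\lambda I};\sigma>1]$, and let $\mathcal D=\{\operatorname{Re}z>z_c\}$. By (5), the $\mathbf N$-integral in (9) is analytic on $\mathcal D$. It is bounded in $x$, locally uniformly in $z$ and $k$. Set
$$U(z,k)=\mathbf N\big[1-e^{-z\sigma-\lambda I-ck\ell(0)}\big],\qquad U(z)=U(z,0).$$
By (7) and (9), the leading eigenvalue satisfies $\Lambda'=-U/c$ on $J$. We use this equation to extend $\Lambda(z)$ to $\mathcal D$.

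We shall use Landau's theorem ([16], Chapter II): a finite abscissa of convergence of the Laplace transform of a positive measure is a singular point of that transform.

**Proposition 4.1** *For $z\in\mathcal D$, $\Lambda(z)$ is a simple eigenvalue of $H_z$, and its eigenfunction satisfies (9). In particular*
$$M_z(k):=\frac{(\varphi,e^{-ku}\varphi)}{(\varphi,\varphi)}=\exp\Big(-\int_0^kU(z,k')\,dk'\Big),\qquad k\ge0.\tag{14}$$
*If $z$ is real, no eigenvalue has real part larger than $\Lambda(z)$.*

**Proof:** Consider the set of $z\in\mathcal D$ for which $\Lambda(z)$ is an eigenvalue and (9) holds. At an accumulation point $z_0\in\mathcal D$ of this set, $\Lambda(z_0)$ is an eigenvalue. Near $z_0$, the function $D(z,\Lambda(z))$ is analytic, and so it vanishes identically. Then $\varphi\otimes\varphi=Q(z,\Lambda(z))$ is analytic, and (9) holds near $z_0$. By connectedness, the set is all of $\mathcal D$.

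If $(\varphi,\varphi)=0$, then (9) forces $(\varphi,e^{-ku}\varphi)=0$ for all $k\ge0$, and hence for all $k$. This gives $\varphi=0$. So the eigenvalue is simple by (7), and (14) follows.

Finally, (9) with $m=2$ shows that $(f,e^{x(H_z-\Lambda)}f')$ is bounded in $x\ge0$ for $f,f'\in\{e^{-ku}\varphi:k\ge0\}$. Thus $(f,(\Lambda+\theta-H_z)^{-1}f')$ has no pole with $\operatorname{Re}\theta>0$. These vectors span a dense subspace, because $\varphi$ has Gaussian decay and isolated zeros. So the resolvent has no such pole. ∎

### 4.2 The square root singularity.

Let $\varphi$ be any eigenfunction of $H_z$, and let $\varrho(k)=(\varphi,e^{-ku}\varphi)$. This is a non-zero entire function. Multiply the eigenvalue equation by $\varphi'$ and integrate. We get $(\varphi,(\psi(u)-z)\varphi)=0$, that is,
$$-\alpha\varrho'(0)+\beta\varrho''(0)+\int\big(\varrho(r)-\varrho(0)-r\varrho'(0)\big)\Pi(dr)=z\varrho(0).\tag{15}$$
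The left side is the Lévy generator associated with $\psi$, applied to $\varrho$ at $0$.

**Proposition 4.2** *We have $-\infty<z_c<0$. As $z\downarrow z_c$, $\Lambda(z)$ converges to an eigenvalue $\Lambda_c$ of $H_{z_c}$ with multiplicity two. There is $\chi>0$ such that, near $(z_c,\Lambda_c)$, the curve $\{D=0\}$ has the analytic parametrisation*
$$\Lambda=\Lambda_c+w,\qquad z=z(w)=z_c+\tfrac12\chi^2w^2+O(w^3).\tag{16}$$
*The branch $\Lambda(z)$, for real $z>z_c$, corresponds to $w>0$. After multiplication by a constant, the function $\varrho$ of the critical eigenfunction is positive and log-concave on $(0,\infty)$, with $\varrho(0)=0$ and $\varrho'(0)=1$.*

**Proof:** *Step 1: finiteness.* The numerical range of $H_z$ and (6) give $\operatorname{Re}\Lambda(z)\le C(1+|z|^2)$. If $z_c=-\infty$, then $\Lambda$ is entire, hence a polynomial of degree at most two. This contradicts $c\Lambda'''=\mathbf N[\sigma^2e^{-z\sigma-\lambda I}]>0$.

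The function $\Lambda$ is concave on $(z_c,\infty)$, so it has a limit $\Lambda_c<\infty$ at $z_c$. By Lemma 2.4, $H_{z_c}$ has an eigenvalue, and this eigenvalue persists for nearby $z$. The last claim of Proposition 4.1 then gives $\Lambda_c>-\infty$. So $\Lambda_c$ is an eigenvalue.

If it were simple, $U=-c\Lambda'$ would be analytic at $z_c$, contrary to Landau's theorem. So its multiplicity $p$ is at least two, and $\varrho(0)=0$ by (7).

*Step 2: the curve is smooth.* For real $z>z_c$, $M_z$ is positive and log-concave by (14). Normalise at a point of $(0,\infty)$ where $\varrho$ does not vanish and let $z\downarrow z_c$. A multiple of $\varrho$ is then non-negative and log-concave. Being analytic, it is positive on $(0,\infty)$.

Suppose $\varrho'(0)=0$. Then $\varrho''(0)\ge0$, and (15) reads $\beta\varrho''(0)+\int\varrho\,d\Pi=0$. This forces $\Pi=0$. In that case $V=\Psi(u)-z_cu-c\Lambda_c$ is a cubic polynomial in $y$, and $F=\varphi^2$ solves
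$$c^2F'''+4VF'+2V'F=0.$$
Integration against $y^j$ expresses $(4j+6)\int y^{j+2}F$ through lower moments of $F$. The first two moments vanish, so all do, and $F=0$. This contradiction proves $\varrho'(0)\ne0$.

By (7), $\partial_zD\ne0$. The curve is therefore $z=z_c+\kappa w^p(1+O(w))$ with $\kappa\ne0$. Thus $|U(z)|\to\infty$ as $z\downarrow z_c$. Since $U$ is increasing, $U(z)\to-\infty$. It follows that $w>0$ on our branch and that $\kappa>0$. It also follows that $z_c<0$, since $U\ge0$ on $(0,\infty)$.

*Step 3: $p=2$.* Take $z$ slightly above $z_c$, and let $\Gamma(x)=\mathbf N[\ell(x)e^{-z\sigma-\lambda I}]$. This function is non-negative and integrable. Differentiate (9) with $m=2$. For $\operatorname{Re}\theta$ sufficiently negative we get
$$c\int_0^\infty e^{\theta x}\Gamma(x)\,dx=-\frac{U(z)^2}\theta-\frac{(u\varphi,(\Lambda-\theta-H_z)^{-1}u\varphi)}{(\varphi,\varphi)}.$$
The right side is meromorphic in $\theta$ and regular at $0$.

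The other eigenvalues near $\Lambda_c$ are simple and equal to $\Lambda_c+w_j$, with $w_j\sim we^{2\pi ij/p}$ for $1\le j<p$. Each of them gives a pole at $\theta=w-w_j$. Indeed, $(u\varphi,Q(z,\Lambda_c+w_j)u\varphi)$ has a non-zero limit as $z\downarrow z_c$, by Step 2.

So the abscissa of convergence $\theta_*$ of the left side lies in $[0,\operatorname{Re}(w-w_1)]$. By Landau's theorem it is a pole. Hence $\theta_*=w-w_j$ with $w_j$ real, which gives $\theta_*\sim2w$. We obtain $2\le1-\cos(2\pi/p)$, so $p=2$. ∎

From now on, $\varrho$ denotes the normalised critical function and $\mu=-z_c$.

### 4.3 The rest of the critical line.

**Proposition 4.3** *Let $z_0=z_c+it$ with $t\ne0$. Then $\Lambda$ extends analytically to a neighbourhood of $z_0$, as a simple eigenvalue.*

**Proof:** We have $|U(z_0+\varepsilon)|\le C+|U(z_c+\varepsilon)|=O(\varepsilon^{-1/2})$. So $\Lambda(z_0+\varepsilon)$ converges, as $\varepsilon\downarrow0$, to an eigenvalue of $H_{z_0}$. It is enough to show that this eigenvalue is simple.

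Suppose it is not, and let $\varrho_0(k)=(\varphi_0,e^{-ku}\varphi_0)$ for its eigenfunction $\varphi_0$. Then $\varrho_0(0)=0$. By (14),
$$\frac d{dk}\log\frac{|M_{z_0+\varepsilon}(k)|}{M_{z_c+\varepsilon}(k)}=-\mathbf N\big[(1-\cos t\sigma)\,e^{-(z_c+\varepsilon)\sigma-\lambda I-ck\ell(0)}\big]\le0.$$
Since $\mathbf N$ charges arbitrarily small masses, this derivative is at most some $-\eta<0$ for $k,\varepsilon\le1$. In the limit, $e^{\eta(k\wedge1)}|\varrho_0(k)|/\varrho(k)$ is non-increasing on $(0,\infty)$. Its value at $0+$ is $|\varrho_0'(0)|$, which is therefore non-zero.

Normalise so that $\varrho_0'(0)=1$. Then $|\varrho_0(k)|\le e^{-\eta(k\wedge1)}\varrho(k)$. The function $d=\varrho-\operatorname{Re}\varrho_0$ is thus positive on $(0,\infty)$, with $d(0)=d'(0)=0$ and $d''(0)>0$. But subtracting the two instances of (15) gives
$$\beta d''(0)+\int d(r)\,\Pi(dr)=0,$$
which is a contradiction. ∎

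## 5 Large self-repelling trees.

### 5.1 Moments of the projection.

Let $l$ be the occupation density of a standard Brownian bridge $b$. For $m\ge2$ and a homogeneous polynomial $P$ of degree $a$, put
$$X(\ell)=\int P(x_2,\dots,x_m)\prod_{j=2}^m\ell(x_j)\,dx_j,\qquad\kappa=m-\tfrac12+\tfrac a2.$$

**Proposition 5.1** *The integral $F(z)=\mathbf N[X(\ell)e^{-z\sigma-\lambda I}]$ converges absolutely on $\mathcal D$ and extends analytically across $\partial\mathcal D\setminus\{z_c\}$. As $z\to z_c$ in $\overline{\mathcal D}$,*
$$(z-z_c)^\kappa F(z)\longrightarrow\frac{c\,\chi^{a-1}}{\sqrt{2\pi}}\,\Gamma(\kappa)\,\mathbb E[X(l)],$$
*where $\Gamma(\kappa)$ is Euler's function.*

**Proof:** *Step 1: a resolvent formula.* Let $z\in J$. Let $S(x)$ and $C(x)$ be the derivatives $\partial_{k_1}\cdots\partial_{k_m}$ at $k=0$ of $\Phi/(\varphi,\varphi)$ and of $\log\Phi$. They are related as moments and cumulants. They are bounded, because $e^{t(H_z-\Lambda)}$ is uniformly bounded on each $L^2((1+y^2)^jdy)$. By (9), with $x_1=0$,
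$$C(x)=(-c)^{m-1}\,\mathbf N\Big[e^{-z\sigma-\lambda I}\prod_{j\ge2}\ell(x_j)\Big].$$

Call $(p_2,\dots,p_m)$ *generic* if no non-empty subsum vanishes, and put $p_1=-\sum_{j\ge2}p_j$. Each term of $S-C$ is invariant under the translation of one block of variables. So the Fourier transform of $S-C$ vanishes on the generic set.

To compute the transform of $S$ there, insert the factor $e^{-\varepsilon(\max x-\min x)}$, sum over the orderings of the points, and let $\varepsilon\downarrow0$. With $\Gamma_m(z,p)=\mathbf N[e^{-z\sigma-\lambda I}\prod_{j\ge2}\hat\ell(p_j)]$, this gives
$$(-c)^{m-1}\Gamma_m(z,p)=\frac{(-1)^m}{(\varphi,\varphi)}\sum_{\tau\in\mathfrak S_m}\big(\varphi,\ uR^\tau_1uR^\tau_2\cdots R^\tau_{m-1}u\varphi\big),\tag{17}$$
where
$$R^\tau_j=(\Lambda+ip^\tau_j-H_z)^{-1},\qquad p_j^\tau=p_{\tau(1)}+\dots+p_{\tau(j)}.$$
By meromorphic continuation, (17) holds for every $z\in\mathcal D$ at which the resolvents exist.

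We shall use the following observation. Suppose that a function of $(\zeta,p)$ becomes analytic near $(\zeta_0,0)$ when multiplied by the product of all subsums of $p_2,\dots,p_m$. Suppose also that it is bounded in real generic $p$ for each $\zeta$ in some small segment. Then it is itself analytic near $(\zeta_0,0)$. Indeed, the product vanishes on each of these distinct hyperplanes, so it is divisible by their equations.

*Step 2: away from $z_c$.* By Proposition 4.3, the observation applies to (17) near $(z_0,0)$ for every $z_0\in\partial\mathcal D\setminus\{z_c\}$. So $\Gamma_m$ extends analytically there.

*Step 3: near $z_c$.* By (16),
$$D(z(w),\Lambda_c+w+\theta)=\theta\,(\theta+w\,d(w)),$$
where $d$ is analytic and $d(0)=2$. By (7), $(\varphi,\varphi)=w\,d(w)$, and $(\varphi,u\varphi)=-2c/\chi^2$ at $w=0$. For $p=w\xi$ we have
$$R_j^\tau=\frac{Q(z(w),\Lambda_c+w+iw\xi_j^\tau)}{w^2\,i\xi_j^\tau\,(i\xi_j^\tau+d(w))}.$$
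The observation shows that $w^{2m-1}\Gamma_m(z(w),w\xi)$ is analytic near $(w,\xi)=(0,0)$. Its value at $w=0$ is
$$c\,\chi^{-2m}(-1)^{m-1}\sum_\tau\prod_{j=1}^{m-1}\frac2{i\xi_j^\tau(i\xi_j^\tau+2)}.\tag{18}$$

*Step 4: identification of the limit.* Let $\mathbf B$ be the law of the occupation density of a Brownian bridge whose duration has density $(2\pi t)^{-1/2}e^{-t/2}$. By Kac's moment formula, $\mathbf B[\prod_{j\ge2}l(x_j)]$ is the sum of $\prod_ie^{-|x_i-x_{\tau(i)}|}$ over the cyclic permutations $\tau$. Hence the functions $(-1)^{m-1}\mathbf B[\prod_{j\ge2}l(x_j)]$ are the cumulants associated with the moments
$$\det\big(e^{-|x_i-x_j|}\big)=\prod_{j<m}\big(1-e^{-2(x_{j+1}-x_j)}\big),\qquad x_1\le\dots\le x_m.$$
The computation of Step 1 now shows that (18) equals $c\chi^{-2m}\,\mathbf B[\prod_{j\ge2}\hat l(\xi_j)]$.

For small $w>0$, $\Gamma_m(z(w),\cdot)$ is the Fourier transform of a positive measure and is analytic at $0$. So that measure has all moments, which gives the absolute convergence of $F$ on $\mathcal D$.

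Apply $P(-i\partial)$ at the origin. Step 2 gives the extension of $F$. Step 3 shows that $w^{2\kappa}F(z(w))$ is analytic at $w=0$, with value
$$c\chi^{-2m}\,\mathbf B[X]=c\chi^{-2m}\,\frac{2^\kappa\Gamma(\kappa)}{\sqrt{2\pi}}\,\mathbb E[X(l)].$$
We conclude by (16). ∎

### 5.2 A Tauberian lemma.

The next lemma is proved by Ikehara's method (see [16], Chapter V).

**Lemma 5.2** *Let $f\ge0$ be non-increasing on $(0,\infty)$, let $\rho\in\mathbb R$, and put $T(x)=x^\rho e^{\mu x}f(x)$. Assume that the Laplace transform $\tilde T(s)$ converges for $\operatorname{Re}s>0$ and extends continuously to $\{\operatorname{Re}s\ge0\}\setminus\{0\}$. If $s^\kappa\tilde T(s)\to K$ as $s\to0$ in this set, with $\kappa>1$, then $x^{1-\kappa}T(x)\to K/\Gamma(\kappa)$ as $x\to\infty$.*

**Proof:** Let $h$ be a Schwartz probability density such that $\hat h$ has compact support. By dominated convergence,
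$$n^{1-\kappa}\int T(x)e^{-x/n}h(x-n)\,dx=\frac{n^{-\kappa}}{2\pi}\int\tilde T\Big(\frac{1+iv}n\Big)\hat h\Big(\frac vn\Big)e^{iv}dv\longrightarrow\frac{Ke^{-1}}{\Gamma(\kappa)}.$$
For large $n$ we have $T\ge e^{-2\mu\varepsilon}T(n)$ on $[n-\varepsilon,n]$ and $T\le e^{2\mu\varepsilon}T(n)$ on $[n,n+\varepsilon]$.

Choose $h$ with mass at least $1-\varepsilon$ on $[-\varepsilon,0]$. This gives the upper bound, and in particular $T(x)=O(x^{\kappa-1})$ at infinity. Then choose $h$ with mass at least $1-\varepsilon$ on $[0,\varepsilon]$. The rest of the integral is $O(\varepsilon n^{\kappa-1})+O(1)$, and the lower bound follows. ∎

We shall apply the lemma as follows. Let $X\ge0$ and suppose that $F(z)=\mathbf N[Xe^{-z\sigma-\lambda I}]$ converges on $\mathcal D$, extends continuously to $\overline{\mathcal D}\setminus\{z_c\}$, and satisfies $(z-z_c)^\kappa F(z)\to K$ with $\kappa>1$. The function $n\mapsto\mathbf N[Xe^{-\lambda I};\sigma>n]$ has Laplace transform $(F(0)-F(z))/z$. Hence
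$$\mathbf N[Xe^{-\lambda I};\,\sigma>n]=\frac{K+o(1)}{\mu\,\Gamma(\kappa)}\,n^{\kappa-1}e^{-\mu n}.\tag{19}$$

### 5.3 The exponents and the scaling limit.

Let $\ell_n$ be the image of the measure $n^{-1}\ell(x)dx$ under $x\mapsto x/(\chi\sqrt n)$.

**Theorem 5.3** *For every $\psi$ of the form (1) with $\int^\infty du/\psi(u)<\infty$, and every $\lambda>0$, the following hold as $n\to\infty$.*

(i) *$\displaystyle Z_n\sim\frac{\lambda}{\pi\mu\chi}\,\frac{e^{-\mu n}}{\sqrt{2\pi n}}$.*

(ii) *Under $\mathbf P_n$, $\ell_n$ converges in law, for the weak topology, to $\int_0^1\delta_{b_t}dt$.*

(iii) *If $\xi\in\mathbb R^3$ is sampled from $L/\sigma$, then $\mathbf P_n(|\xi|>r\chi\sqrt n)\to e^{-2r^2}$ for every $r>0$.*

**Proof:** If $P\ge0$, Proposition 5.1 and (19) give
$$\mathbf N[X(\ell_n)e^{-\lambda I};\,\sigma>n]=\frac{c}{\mu\chi}\,\frac{e^{-\mu n}}{\sqrt{2\pi n}}\,\big(\mathbb E[X(l)]+o(1)\big).\tag{20}$$
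A homogeneous polynomial of even degree is a difference of two non-negative ones. In odd degree, both expectations vanish by symmetry. So (20) holds for all $P$.

Let $t_j=\mathbf N[(\sigma/n)^je^{-\lambda I};\sigma>n]$. Then $t_1^2/t_2\le Z_n\le t_1$, and (20) with $P=1$ gives (i).

It follows that the moments of the measure $\mathbf E_n[\ell_n^{\otimes j}]$ converge to those of the vector of values of $b$ at $j$ independent uniform times. The law of this vector is determined by its moments, so the measures converge weakly. Thus, for bounded continuous $f$, all moments of $\langle\ell_n,f\rangle$ converge to those of the bounded variable $\int_0^1f(b_t)dt$. This proves (ii).

By isotropy and the Cramér-Wold theorem, $\xi/(\chi\sqrt n)$ converges to a three-dimensional Brownian bridge at a uniform time. The density of this limit is proportional to $|x|^{-1}e^{-2|x|^2}$, which gives (iii). ∎

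For stable trees the mass can be fixed exactly.

**Theorem 5.4** *Let $\psi(u)=u^\gamma$ with $\gamma\in(1,2]$, and let $\mathbf N^1=\mathbf N(\,\cdot\mid\sigma=1)$. Let $\mu,\chi$ be the constants for $\lambda=1$. Then, as $g\to\infty$,*
$$\mathbf N^1[e^{-gI}]\sim\frac{\gamma\,\Gamma(1-1/\gamma)}{\pi\chi\sqrt{2\pi}}\;g^{\frac{\gamma+2}{\gamma+3}}\exp\Big(-\mu\,g^{\frac{2\gamma}{\gamma+3}}\Big).$$
*Under the probability proportional to $e^{-gI}\mathbf N^1$, assertions (ii) and (iii) of Theorem 5.3 hold with the unit of mass $1$ and the unit of length $\chi g^{1/(\gamma+3)}$.*

**Proof:** Here $\mathbf N(\sigma\in dn)=n^{-1-1/\gamma}dn/(\gamma\Gamma(1-1/\gamma))$. The tree of mass $n$ is obtained from the tree of mass $1$ by multiplying spatial distances by $n^{(\gamma-1)/2\gamma}$ and masses by $n$. This multiplies $I$ by $g=n^{(\gamma+3)/2\gamma}$.

So for $P\ge0$, the density of $\mathbf N[X(\ell)e^{-I};\sigma\in dn]$ is a power of $n$ times a non-increasing function. Lemma 5.2 applies to this density and gives the analogue of (20), without the factor $1/\mu$. We conclude as before. ∎

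### 5.4 Mutual avoidance of two trees.

Fix $r>0$ and put $x=r\chi\sqrt n$. Let $\mathbf P_{n,r}$ be the probability on pairs $(L,L')$ proportional to
$$e^{-\lambda I-\lambda I'}\,\mathbf 1_{\{\sigma>1,\ \sigma'>1,\ \sigma+\sigma'>n\}}\cdot\mathbf N_0\otimes\mathbf N_x.$$
Under this law each tree repels only itself. The missing factor in the Edwards weight of $L+L'$ is $e^{-2\lambda\langle L,L'\rangle}$, where $\langle L,L'\rangle=\int L(y)L'(y)dy$. Its expectation is the probability that the two trees avoid each other, in the sense of the model.

**Theorem 5.5** *For all $\psi$ and $\lambda$ as in Theorem 5.3,*
$$\mathbf E_{n,r}\big[e^{-2\lambda\langle L,L'\rangle}\big]\xrightarrow[n\to\infty]{}\mathbb P(|\mathcal N|\le2r).$$

**Proof:** Let $z\in J$ and $m=2$, with points $0$ and $x$. Normalise $\Phi$ so that $\Phi(0,0)=1$. By (10), $\Phi(k_1,0)\Phi(0,k_2)-\Phi(k_1,k_2)$ is the expectation, for two independent forests, of
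$$e^{-z(\sigma+\sigma')-\lambda(I+I')}\big(1-e^{-2\lambda\langle L,L'\rangle}\big).$$
Factor out $\langle L,L'\rangle$ and apply Mecke's formula to both Poisson measures. Divide by $k_1k_2$ and let $k\to0$. By dominated convergence, the limit is the integral of the same quantity under $\mathbf N_0\otimes\mathbf N_x$. By (9), the limit is also $c\,\mathbf N[\ell(x)e^{-z\sigma-\lambda I}]$. Uniqueness of Laplace transforms gives the following analogue of the Ward identity of [4]:
$$(\mathbf N_0\otimes\mathbf N_x)\big[e^{-\lambda(I+I')}(1-e^{-2\lambda\langle L,L'\rangle});\,\sigma+\sigma'>n\big]=c\,Z_n\,\mathbf E_n[\ell(x)].\tag{21}$$

The projection on a line of an isotropic measure on $\mathbb R^3$ is a mixture of uniform laws on symmetric intervals. So $\mathbf E_n[\ell(\cdot)]$ is non-increasing on $(0,\infty)$. This holds at every point: restrict to $\{\sigma\le K\}$, where the function is continuous by (4), and let $K\to\infty$. The weak convergence of $\mathbf E_n[\ell_n]$ therefore implies
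$$\chi n^{-1/2}\,\mathbf E_n[\ell(r\chi\sqrt n)]\longrightarrow\mathbb E[l(r)]=\sqrt{\pi/2}\ \mathbb P(|\mathcal N|>2r).$$
So the right side of (21) is asymptotic to $\frac{c^2}{2\mu\chi^2}e^{-\mu n}\,\mathbb P(|\mathcal N|>2r)$.

Next, we remove the small trees from the left side. The mean of $L$ on $\{\sigma\le1\}$ is bounded by a multiple of a Green kernel $G_a$ with $a>0$. The average of this kernel over any sphere of radius $x$ is $O(x^{-2})$. By isotropy, the pairs with $\sigma\wedge\sigma'\le1$ contribute at most
$$Cx^{-2}\,\mathbf N[\sigma e^{-\lambda I};\sigma>n-1]=O(Z_n)=o(e^{-\mu n}).$$

Finally, write $Z_t\sim K t^{-1/2}e^{-\mu t}$. The measure $e^{\mu t}(-dZ_t)$ gives $(t,t+1]$ a mass asymptotic to $\mu Kt^{-1/2}$. The normalising constant of $\mathbf P_{n,r}$ is therefore
$$\int_{(1,\infty)}Z_{(n-t)\vee1}\,(-dZ_t)\sim\pi\mu K^2e^{-\mu n}=\frac{c^2}{2\mu\chi^2}\,e^{-\mu n}.$$
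Dividing (21) by this constant completes the proof. ∎

### 5.5 Branching points.

Each branching point $y$ of infinite degree has a *width* $\Delta_y$, which is a renormalised count of the small subtrees above it ([8], Section 5.4). The widths are the jumps of the Lévy process that codes the tree ([7], Section 4). Without repulsion they occur at rate $\Pi(dr)$ per unit of mass.

**Theorem 5.6** *Let $h\ge0$ be bounded and measurable, and let it vanish near $0$. Put $S_h=\sum_yh(\Delta_y)$. Then, in $\mathbf P_n$-probability,*
$$\frac{S_h}n\longrightarrow s_h:=\int h(r)\,\frac{\varrho(r)}r\,\Pi(dr).$$
*Here $\varrho(r)/r\to1$ as $r\to0$, and $\varrho$ decays faster than every exponential at infinity.*

**Proof:** For $\varepsilon\ge0$, let $\Pi_\varepsilon=(1-e^{-\varepsilon h})\Pi$, with total mass $z_\varepsilon$. Put $\psi_\varepsilon(u)=\psi(u)+\int(1-e^{-ur})\Pi_\varepsilon(dr)$. The exponential change of measure for the jumps of a Lévy process gives $e^{-\varepsilon S_h}\mathbf N^\psi=e^{-z_\varepsilon\sigma}\mathbf N^{\psi_\varepsilon}$.

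Condition (8) is open. So for $z\in J$ and small $\varepsilon$, Theorem 3.1 applies to $\psi_\varepsilon$ and yields
$$\mathbf N\big[\sigma e^{-z\sigma-\lambda I-\varepsilon(S_h-s_h\sigma)}\big]=-c\,\partial_z^2\Lambda(z,\varepsilon),$$
where $\Lambda(z,\varepsilon)$ is the leading eigenvalue of
$$H_{z-\varepsilon s_h}+c^{-1}\int(e^{-ru}-1)\,\frac{\Pi_\varepsilon(dr)}r.$$
Thus
$$F(z):=\mathbf N\big[\sigma(S_h-s_h\sigma)^2e^{-z\sigma-\lambda I}\big]=-c\,\partial_z^2\partial_\varepsilon^2\Lambda(z,0).$$
The right side is analytic on $\overline{\mathcal D}\setminus\{z_c\}$, where $\Lambda(z)$ is simple. By Landau's theorem, $F$ converges on $\mathcal D$.

By Lemma 2.2, at the critical point $\partial_\varepsilon D$ is proportional to $\int h(r)\varrho(r)\Pi(dr)/r-s_h=0$. Recall that $\partial_\Lambda D=w\,d(w)$ on the curve. Implicit differentiation shows that $\partial_\varepsilon\Lambda$ and $w\,\partial_\varepsilon^2\Lambda$ are analytic at $w=0$. Hence so is $w^5F$.

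Now (19) with $\kappa=5/2$ gives $\mathbf E_n[(S_h-s_h\sigma)^2]=O(n)$. Since $\sigma/n\to1$, the convergence follows.

Finally, $\varrho(r)=O(e^{-qr})$ by definition. Moreover $\varrho=\lim_{z\downarrow z_c}M_z/M_z'(0)$ does not depend on $q$, by (14), and $q$ may be taken arbitrarily large. ∎

**Remark 5.1** Theorem 5.3 implies that the rescaled measures $L$ are tight in $\mathbb R^3$, and it identifies the law of each projection of any limit. It does not identify the joint law of several projections, so the uniqueness of the three-dimensional limit is not proved here. The exponent $\nu$ refers to the distribution of mass; we make no claim about the diameter of the range. The proof uses the exact relations (11) and does not apply to lattice trees.
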